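\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\proof}{\noindent{\sl Proof.\ \ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\size}{\mathop{\rm size}}
\newcommand{\sh}{\mathop{\rm sh}}
\newcommand{\rank}{\mathop{\rm cr}}
\newcommand{\ptime}{{\rm P}}
\newcommand{\pspace}{{\rm PSPACE}}
\newcommand{\expspace}{{\rm EXPSPACE}}
\newcommand{\dspace}{{\rm DSPACE}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}

\title{The Complexity of Converting Automata\\
into Shortest Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every deterministic finite automaton can be converted into a regular
expression, but the size of the result depends heavily on how the
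conversion is done. We determine the complexity of finding the smallest
possible size. The decision problem, with the bound written in binary,
was known to lie between \pspace\ and \expspace. We prove that it is
\expspace-complete, already for two letters. It remains \expspace-hard to
approximate the size within a factor $2^{\delta n}$, where $n$ is the
number of states and $\delta>0$ is a constant. Such an approximation
requires space $2^{\Omega(n)}$, unconditionally. Both the factor and the
space are optimal up to the constant in the exponent. We also consider
automata that have short expressions: telling polynomial size from size
$2^{\Omega(n/\log n)}$ is \pspace-hard, and the conversion can be done in
time polynomial in the input and in the shortest output if and only if
$\ptime=\pspace$.
\end{abstract}

\section{Introduction}

Finite automata and regular expressions describe the same languages. The
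classical methods for turning an automaton into an expression
\cite{mcna-yama-60,brzo-mccl-63} produce a result of size $2^{O(n)}$ from
$n$ states, and some deterministic automata (DFAs) over two letters do
require size $2^{\Omega(n)}$ \cite{grub-holz-08}. Many others have
expressions far shorter than the ones these methods return. For this
reason, much work has gone into heuristics for obtaining short
expressions \cite{grub-holz-14}. The problem behind these heuristics is
that of establishing, given a DFA and a number $k$, whether an equivalent
expression of size at most $k$ exists.

This problem is \pspace-hard, a result that goes back to Jiang and
Ravikumar \cite{jian-ravi-93} (see also \cite{gram-schn-07}). If $k$ is
written in unary it is also in \pspace, because the expression can be
guessed. This argument does not cover the range in which the answer
usually has to be sought, as the shortest expression may be exponentially
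larger than the automaton. With $k$ in binary it only gives membership in
\expspace, and to our knowledge the gap between these two classes has
remained open. We close it: the problem is \expspace-complete, even if the
alphabet has two letters.

A natural relaxation is to ask for an approximate value. The known
hardness results for DFAs exclude polynomial factors, and depend on
unproved assumptions \cite{gram-schn-07}, while the factor guaranteed by
the classical methods is $2^{O(n)}$. We show that the latter is the right
one: for some $\delta>0$, approximation within $2^{\delta n}$ is
\expspace-hard, and is impossible in space $O(2^{\delta n})$. No
assumption is needed for this conclusion.

One may still hope for a conversion algorithm that is fast whenever a
short expression exists. For proof systems, the corresponding property is
called automatizability \cite{bone-etal-00}. We prove that the conversion
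of DFAs is automatizable if and only if $\ptime=\pspace$. Indeed, it is
\pspace-hard to tell automata having expressions of polynomial size from
automata that need size $2^{\Omega(n/\log n)}$.

The usual source of hardness for expressions is universality, which is
trivial for DFAs. The hard question therefore has to concern the way the
language is described, rather than the words it contains. We build a DFA
that checks four conditions on each block of its input. A short
expression can check any three of them, but not all four, and must choose
for every block one to neglect. The language is designed so that a
sequence of such choices is harmless exactly when it exhibits an error in
a computation of a Turing machine. A short expression then exists if and
only if all candidate computations contain an error.

Section~\ref{sec-prelim} contains the definitions and the known results
we use. The reduction is given in Section~\ref{sec-reduction}. It is
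applied to the size of the shortest expression in Section~\ref{sec-size},
and to automatizability in Section~\ref{sec-auto}. Related work and open
questions are the subject of Section~\ref{sec-concl}.

\section{Preliminaries}
\label{sec-prelim}

Expressions are built from letters, $\varepsilon$ and $\emptyset$ by union
(written $+$), concatenation and star. The {\em size} of an expression is
the number of nodes of its syntax tree, and $\size(L)$ is the least size
of an expression for the language $L$. For an automaton $A$, we write
$\size(A)$ for the size of its language. Counting letter occurrences, or
all written symbols, changes this value by at most a constant factor
\cite{grub-holz-14}; our results hold for these measures as well. Inside
an expression, a finite set of letters stands for their union, and a power
stands for repeated concatenation. Nondeterministic automata (NFAs) may
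have $\varepsilon$-transitions. Logarithms are in base two.

\subsection{Star Height and Cycle Rank}

The {\em star height} $\sh(L)$ is the least nesting depth of stars in an
expression for $L$. The {\em cycle rank} $\rank(G)$ of a directed graph is
defined recursively. It is zero if $G$ has no cycle, where a loop counts
as a cycle. If $G$ is strongly connected and has an arc, it is
$1+\min_v\rank(G-v)$. Otherwise, it is the maximal cycle rank of a strong
component of $G$. Taking a subgraph never increases the cycle rank, and
deleting a vertex lowers it by at most one. The cycle rank of an automaton
is that of its transition graph.

\begin{proposition}
\label{known}
The following facts hold.
\begin{enumerate}
\item An automaton with $n$ states, whose transitions are labeled by
expressions of total size $t$, has an equivalent expression of size
$(t+1)2^{O(n)}$ {\rm\cite{mcna-yama-60,brzo-mccl-63}}.

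\item The star height of a regular language is the least cycle rank of an
NFA accepting it {\rm\cite{egga-63}}.

\item Let a partial DFA have one final state, and let each of its states
lie on an accepting path. If no two transitions with the same letter enter
the same state, the star height of its language equals its cycle rank
{\rm\cite{mcna-67}} (see also {\rm\cite{grub-holz-08}}).

\item Every regular language satisfies $\size(L)\geq 2^{\sh(L)/3}-1$
{\rm\cite{grub-holz-08,grub-holz-14}}.
\end{enumerate}
\end{proposition}

It is convenient to work over an alphabet of constant size, and to move to
two letters at the end. The next lemma shows that this only affects
constants.

\begin{lemma}
\label{binary}
Let $\phi$ encode the letters of a fixed alphabet by distinct words of
$\{0,1\}^b$. An $n$-state DFA for $L$ can be turned in polynomial time
into a DFA for $\phi(L)$ with $O(n)$ states. Moreover,
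$\size(\phi(L))=O(\size(L))$ and $\sh(\phi(L))\geq \sh(L)/2^b$.
\end{lemma}

\proof The new DFA stores a state of the old one and the bits read of the
current code word. An expression for $\phi(L)$ is obtained by replacing
each letter with its code.

Let $\N$ be an NFA for $\phi(L)$ of least cycle rank. We define an NFA for
$L$ whose states are the pairs $(q,v)$, where $q$ is a state of $\N$ and
$v$ is a word of fewer than $b$ bits. An $\varepsilon$-transition from $q$
to $q'$ gives one from $(q,v)$ to $(q',v)$. A transition from $q$ to $q'$
on a bit $a$ gives an $\varepsilon$-transition from $(q,v)$ to $(q',va)$
if $|va|<b$, and a transition on $\sigma$ from $(q,v)$ to
$(q',\varepsilon)$ if $va=\phi(\sigma)$. The initial and final states are
those of $\N$, paired with $\varepsilon$.

Every arc of this automaton projects onto an arc of $\N$. We show by
induction that, for each induced subgraph $H$ of $\N$, the pairs
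projecting into $H$ induce a graph of cycle rank at most $2^b\rank(H)$. If
$H$ is acyclic, so is this graph. If $H$ is not strongly connected, each
strong component of this graph projects into a strong component of $H$. In
the remaining case we take $q$ such that $\rank(H-q)=\rank(H)-1$, and
delete the fewer than $2^b$ pairs $(q,v)$. The claim now follows from
Proposition~\ref{known}(2).~\qed

As in \cite{grub-holz-08}, graphs of large cycle rank are obtained from
expanders. For $g\geq 2$, let $V_g=\mathbb{Z}_g\times\mathbb{Z}_g$ and
$o=(0,0)$. Let $\Pi$ be a set of eight letters, denoting the four
permutations that map $(y,z)\in V_g$ to
\[
(y+2z,\,z),\quad (y+2z+1,\,z),\quad (y,\,z+2y),\quad (y,\,z+2y+1)
\]
and their inverses. The graph $G_g$ has an arc from $v$ to $\pi(v)$ for
each $v\in V_g$ and $\pi\in\Pi$. The second largest eigenvalue of its
adjacency matrix is at most $5\sqrt2$ (\cite{gabb-gali-81}; see
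\cite[Theorem~8.2]{hoor-etal-06}). We denote by $G_g^4$ its fourth
Cartesian power: the vertices are the elements of $V_g^4$, and an arc
applies one permutation to one coordinate.

\begin{lemma}
\label{expander}
If $G$ is $G_g$ or $G_g^4$ and has $N$ vertices, then $G$ is strongly
connected and $\rank(G)\geq N/192$.
\end{lemma}

\proof Every arc has a reverse, so strong components are just connected
components. The Laplacian eigenvalues of a Cartesian product are sums of
those of the factors. In both cases, the second smallest is therefore at
least $8-5\sqrt2>0.9$. Hence $G$ is connected, and at least
$0.9\,|X|(N-|X|)/N$ arcs leave any set $X$ of vertices.

If $|Z|\leq N/192$, then $G-Z$ has a component $K(Z)$ with more than $N/2$
vertices. Otherwise, some union $X$ of components would have between $N/4$
and $N/2$ vertices: take one component of at least $N/4$ vertices if there
is any, and otherwise collect components until $N/4$ is reached. More than
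$N/6$ arcs leave $X$, and they all end in $Z$. This is impossible, since
at most $32$ arcs enter each vertex.

Starting from $Z=\emptyset$, we repeatedly add to $Z$ a vertex $v$ of
$K(Z)$ whose deletion lowers the cycle rank of $K(Z)$. The new large
component intersects the old one, and is thus contained in $K(Z)-v$. Each
of the first $\lfloor N/192\rfloor$ steps lowers the cycle rank of the
large component, and the last of these components still has a cycle.~\qed

\subsection{The Problems}

The main problem we study is the following one.

\begin{description}
\item[{\sc Name:}] Shortest equivalent expression (SEE)
\item[{\sc Instance:}] A DFA $A$, and a number $k$ written in binary;
\item[{\sc Question:}] Does $\size(A)\leq k$ hold?
\end{description}

An algorithm {\em approximates SEE within $\rho(n)$} if, given a DFA $A$
with $n$ states, it outputs a number between $\size(A)$ and
$\rho(n)\size(A)$. It is not required to output an expression, so that the
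length of the output is not a reason for hardness.

The conversion of DFAs is {\em automatizable} if some algorithm, given
$A$, outputs an equivalent expression in time polynomial in the length of
the input and in $\size(A)$. This expression is not required to be a
shortest one.

\subsection{Traces and Witnesses}

We fix a Turing machine $\M$ with a one-way input tape and a work tape,
initially blank. A transition specifies the current and the next state,
the input symbol it consumes (possibly none), the work symbols it reads
and writes, and whether the work head moves left or right. We regard the
end marker as a part of the input $x$, and we let $m=|x|$.

Given $\ell\geq1$, we run $\M$ on a circular work tape of $2^\ell$ cells.
The pair $(x,\ell)$ is {\em accepted} if some nonempty run from the
initial state consumes exactly $x$ and ends in the accepting state. For
every language decidable in space $f(m)\geq m$ there is a machine that
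accepts $(x,\ell)$ if and only if $x$ is in the language, provided that
$\ell$ exceeds $\log f(m)$ by a suitable constant. This machine copies its
input to the work tape and then simulates the decision procedure.

Let $\Gamma$ be the alphabet composed of $0$, $1$ and the transitions of
$\M$. A word over $\Gamma$ is {\em well formed} if it is
$a_1\tau_1\cdots a_e\tau_e$, where $e\geq1$, each $\tau_j$ is a
transition, and each {\em address} $a_j$ is a word of $\ell$ bits.
Addresses are read as numbers, least significant bit first. A well-formed
word is a {\em trace} if the following conditions hold.

\begin{enumerate}
\item[T1.] The transition $\tau_1$ leaves the initial state, each further
transition leaves the state entered by the previous one, and $\tau_e$
enters the accepting state.
\item[T2.] The input symbols consumed by the transitions spell $x$.
\item[T3.] For $j<e$, the address $a_{j+1}$ is $a_j-1$ or $a_j+1$ modulo
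$2^\ell$, according to the direction of $\tau_j$.
\item[T4.] The symbol read by $\tau_j$ is the one written at the latest
earlier step having the same address, or blank if there is no such step.
\end{enumerate}

A trace exists if and only if $(x,\ell)$ is accepted. An error in T3 or T4
concerns a single address, and a finite automaton can detect it if this
address is repeated alongside the word. We now make this precise. From now
on, $p=\ell+1$.

\begin{definition}
Let $D_0$ be a DFA over $\Gamma\times\{0,1,2\}$, and let $D_1$ and $D_2$
be DFAs over $\Gamma$. A {\em witness} for $u=u_1\cdots u_T\in\Gamma^*$ is
a sequence $c_0,c_1,\ldots,c_T$ over $\{0,1,2\}$ such that $c_t=c_{t+p}$
for $1\leq t\leq T-p$, and one of the following holds:
\begin{enumerate}
\item $c_0=0$ and $D_0$ accepts $(u_1,c_1)\cdots(u_T,c_T)$;
\item $c_0=i\in\{1,2\}$ and $D_i$ accepts $u$.
\end{enumerate}
\end{definition}

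\begin{lemma}
\label{witness}
In time polynomial in $m+\ell$ one can build automata $D_0$, $D_1$ and
$D_2$ such that a word has a witness if and only if it is not a trace.
They have $O(1)$, $O(\ell)$ and $O(m)$ states, and equivalent expressions
$R_0$, $R_1$ and $R_2$ of size $O(1)$, $2^{O(\ell)}$ and $O(m^2)$,
respectively.
\end{lemma}

\proof The automaton $D_1$ accepts the words that are not well formed. It
counts letters modulo $p$, and $R_1$ is given by
Proposition~\ref{known}(1).

The automaton $D_2$ accepts the words whose transitions do not consume
exactly $x$. The input words other than $x$ are those that are shorter,
those that are longer, and those that differ from it at one of $m$
positions; they have an expression of size $O(m^2)$. To obtain $R_2$, we
replace each input symbol with the set of transitions consuming it, and
allow the letters that consume nothing at the beginning and after each of
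these sets.

For $D_0$, only well-formed words $u$ and periodic sequences
$c_1,\ldots,c_T$ matter. In this case, every address of $u$ is paired with
the same word $a=c_1\cdots c_\ell$. The automaton checks T1, and compares
each address with the symbols paired with it. It stores a work symbol,
initially blank. At a step whose address equals $a$, it checks that the
symbol read is the stored one, and stores the symbol written. It then
checks that the next address, if any, is $a-1$ or $a+1$ as required. This
needs one carry bit, since $a$ is presented again. The automaton accepts
if any check fails. The end of an address is signaled by a transition, so
$D_0$ does not depend on $\ell$ or $x$.

Thus $D_0$ accepts exactly when T1 fails, or T3 or T4 fails at a step $j$
such that $a_j=a$. A trace therefore has no witness. If $u$ is not well
formed or violates T2, it has a witness with $c_0\in\{1,2\}$ and all other
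symbols zero. If it violates T1, the sequence of zeros is a witness. If it
violates T3 or T4 at step $j$, we take $c_0=0$ followed by repetitions of
$a_j0$.~\qed

\section{From Witnesses to Expressions}
\label{sec-reduction}

In this section we build a DFA that has a short expression if every word
has a witness, and only long expressions otherwise. The construction is
based on a condition that is easy to describe in part, but hard to
describe in full.

\begin{definition}
An {\em $(N,s,r)$-gadget} consists of four regular languages $C_0$, $C_1$,
$C_2$ and $C_3$ over an alphabet $\Theta$ of at most $32$ letters, such
that:
\begin{enumerate}
\item[G1.] there is a DFA with at most $N$ states whose state after
reading a word determines which of the four languages contain it;
\item[G2.] every Boolean combination of three of the four languages has an
expression of size at most $s$;
\item[G3.] the intersection of all four has star height at least $r$.
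\end{enumerate}
\end{definition}

Gadgets will be provided in the next two sections. Here we assume that one
is given, and that $\Theta$, $\Gamma$ and $\{\#\}$ are disjoint.

A word of $\Theta^*$ is {\em clean} if it belongs to all four languages.
Otherwise, let $d$ be the least index such that it is not in $C_d$. If
$d\leq2$, the word is {\em marked}, and $d$ is its {\em mark}. If $d=3$,
it is {\em spoiled}. Clean and spoiled words are both called {\em
unmarked}. By G2, the following languages have expressions of size at most
$s$, where $d\in\{0,1,2\}$:
\begin{itemize}
\item the set $X_d$ of the words with mark $d$;
\item the set $U=C_0\cap C_1\cap C_2$ of the unmarked words;
\item the set $O_d=\bigcap_{i\neq d}C_i$.
\end{itemize}
We use the same names for these expressions. The set $O_d$ contains all
clean words, and all its other words have mark $d$.

We consider words of the form
\begin{equation}
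\label{form}
w_0\,\#\,w_1u_1\,w_2u_2\cdots w_Tu_T
\end{equation}
where $T\geq0$, each $u_t$ is a letter of $\Gamma$, and each {\em block}
$w_t$ is a word of $\Theta^*$. We let $u=u_1\cdots u_T$.

\begin{definition}
The language $L$ contains the words of the form (\ref{form}) that satisfy
one of the following conditions.
\begin{enumerate}
\item[L1.] All blocks are clean.
\item[L2.] The block $w_0$ is unmarked, and some other block is marked. If
$w_t$ is the first marked block, then $w_{t+p}$ does not exist, or is
unmarked, or has the same mark as $w_t$.
\item[L3.] The block $w_0$ has mark $0$. Either some block is unmarked, or
$D_0$ accepts $(u_1,c_1)\cdots(u_T,c_T)$, where $c_t$ is the mark of
$w_t$.
\item[L4.] The block $w_0$ has mark $i\in\{1,2\}$, and $D_i$ accepts $u$.
\end{enumerate}
\end{definition}

Condition L2 compares a single pair of blocks. This is what keeps the
automaton small.

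\begin{lemma}
\label{dfa}
A DFA for $L$ with $O(N+m+\ell)$ states can be built in polynomial time
from $D_0$, $D_1$, $D_2$ and the automaton of G1.
\end{lemma}

\proof A product with an automaton of constant size checks the form
(\ref{form}), so we can assume it. The type of a block is found by running
the automaton of G1 until the letter that ends the block. This is done for
each block until a marked one is found, remembering only whether $\#$ has
been read and whether a spoiled block has occurred. This part has $O(N)$
states, and decides L1.

Suppose the first marked block is $w_t$, with $t\geq1$. The DFA stores its
mark and, after $u_t$, counts $p-1$ further letters of $\Gamma$ while
ignoring those of $\Theta$. It then runs the automaton of G1 on the next
block, remembering only the mark, and moves to an accepting or a rejecting
sink according to L2. It accepts if the word ends earlier. The counter and
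the automaton of G1 are never in use together, so this part has $O(p+N)$
states.

If $w_0$ has mark $0$, the DFA finds the type of each later block and
feeds the pairs $(u_t,c_t)$ to $D_0$. It moves to the accepting sink on
finding an unmarked block. This takes $O(N)$ states, because $D_0$ is
fixed. If $w_0$ has mark $i\in\{1,2\}$, the DFA ignores the letters of
$\Theta$ and runs $D_i$, using $O(m+\ell)$ states.~\qed

The words of $L$ that contain a marked block always have a short
description. For those satisfying L1, we use their witnesses.

\begin{lemma}
\label{short}
If $(x,\ell)$ is not accepted, then $\size(L)\leq s\,m^2\,2^{O(\ell)}$.
\end{lemma}

\proof Let $B=\Theta^*\Gamma$. The words satisfying L2 are described by
\[
U\#(U\Gamma)^*\sum_{d=0}^2 X_d\Gamma
\Bigl((B+\varepsilon)^{p-1}+B^{p-1}(U+X_d)\Gamma B^*\Bigr).
\]
We write $R[\alpha\mapsto E]$ for the result of replacing each letter
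$\alpha$ of $R$ with the corresponding expression $E$. The words
satisfying L3 or L4 are described by
\[
X_0\#\Bigl(B^*U\Gamma B^*+R_0[(\gamma,d)\mapsto X_d\gamma]\Bigr)
+\sum_{i=1}^2X_i\#R_i[\gamma\mapsto\Theta^*\gamma].
\]
Let $F$ be the union of these two expressions.

For $a\in\{0,1,2\}^p$, consider the words accepted by $D_0$ whose second
components form a prefix of $aaa\cdots$. They are accepted by an automaton
with $O(p)$ states, and hence have an expression $S_a$ of size $2^{O(p)}$.
We define
\[
F'=\sum_{a\in\{0,1,2\}^p}O_0\#S_a[(\gamma,d)\mapsto O_d\gamma]
+\sum_{i=1}^2O_i\#R_i[\gamma\mapsto O_0\gamma].
\]
The size of $F+F'$ is within the stated bound. It remains to prove that
$F'$ describes only words of $L$, and all words satisfying L1.

A word described by $F'$ has the form (\ref{form}), and $u$ has a witness
$c_0,\ldots,c_T$ such that $w_t\in O_{c_t}$ for all $t$. Each block $w_t$
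is therefore clean or has mark $c_t$. If all blocks are clean, L1 holds.
If $w_0$ is clean and another block is not, L2 holds because the witness
is periodic. If $w_0$ has mark $0$, then either some block is clean, or
the marks are exactly the witness and $D_0$ accepts; in both cases, L3
holds. If $w_0$ has mark $1$ or $2$, L4 holds.

Conversely, take a word whose blocks are all clean. Since there is no
trace, $u$ has a witness by Lemma~\ref{witness}. Clean blocks belong to
all three sets $O_d$. If the witness has $c_0=0$, the word is described by
the term of $F'$ for a period $a$ of $c_1\cdots c_T$. Otherwise, it is
described by the term for $i=c_0$.~\qed

We now show that there is no other way of obtaining a short expression.
An automaton of low cycle rank cannot verify that a block is clean, and
its mistakes reveal a witness.

\begin{lemma}
\label{long}
If $(x,\ell)$ is accepted, then $\sh(L)\geq r$.
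\end{lemma}

\proof Assume the contrary. By Proposition~\ref{known}(2), $L$ is accepted
by an NFA $\N$ of cycle rank less than $r$. For states $q$ and $q'$, let
$W(q,q')$ be the set of words of $\Theta^*$ that label a path from $q$ to
$q'$. This language is accepted by a subgraph of $\N$ with suitable
initial and final states, so its star height is less than $r$.

Call the pair $(q,q')$ {\em exact} if all words of $W(q,q')$ are clean.
The union of the sets $W(q,q')$ over the exact pairs contains only clean
words, and has star height less than $r$. By G3, some clean word $w$ is
not in this union.

Let $u=u_1\cdots u_T$ be a trace. The word $w\#wu_1\cdots wu_T$ satisfies
L1. Fix an accepting path for it. For $0\leq t\leq T$, let $q_t$ and
$q_t'$ be the states in which this path starts and finishes reading the
block of index $t$. Since $w\in W(q_t,q_t')$, this pair is not exact. We
can therefore choose a word $w_t\in W(q_t,q_t')$ that is not clean.

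For $J\subseteq\{0,\ldots,T\}$, let $z_J$ be the word whose block of index
$t$ is $w_t$ if $t\in J$ and $w$ otherwise, the letters of $u$ being
unchanged. The corresponding segments of the path can be replaced
independently. As a result, $z_J\in L$ for every $J$. We use this fact for
three kinds of sets.

\begin{enumerate}
\item Let $J=\{t\}$. If $w_t$ were spoiled, $z_J$ would have no marked
block and would not satisfy L1, so it would not be in $L$. Hence $w_t$ has
a mark, which we call $c_t$.

\item Let $J=\{t,t+p\}$, where $1\leq t\leq T-p$. The word $z_J$ can only
be in $L$ by L2, and its first marked block is $w_t$. Hence
$c_t=c_{t+p}$.

\item Let $J=\{0,\ldots,T\}$. All blocks of $z_J$ are marked, so L3 or L4
holds. Hence either $c_0=0$ and $D_0$ accepts
$(u_1,c_1)\cdots(u_T,c_T)$, or $c_0\in\{1,2\}$ and $D_{c_0}$ accepts $u$.
\end{enumerate}

The sequence $c_0,\ldots,c_T$ is thus a witness for the trace $u$, which
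contradicts Lemma~\ref{witness}.~\qed

We encode $L$ in binary by Lemma~\ref{binary}, and turn the bound on star
height into one on size by Proposition~\ref{known}(4). Adding unreachable
states if necessary, we obtain the following statement.

\begin{corollary}
\label{reduction}
Given $x$, $\ell$ and the automaton of an $(N,s,r)$-gadget, one can build
in time polynomial in $N+m+\ell$ a DFA $A$ over $\{0,1\}$ with
$n=\Theta(N+m+\ell)$ states, such that
\[
\begin{array}{ll}
\size(A)\leq s\,m^2\,2^{O(\ell)} & \mbox{if $(x,\ell)$ is not accepted,}\\[2pt]
\size(A)\geq 2^{\Omega(r)}-1 & \mbox{if $(x,\ell)$ is accepted.}
\end{array}
\]
The hidden constants only depend on $\M$.
\end{corollary}

\section{The Size of the Shortest Expression}
\label{sec-size}

We begin with the upper bound, which is folklore.

\begin{lemma}
\label{member}
SEE is in \expspace, even if the automaton is an NFA. Over a fixed
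alphabet, $\size(A)$ can be computed in space $2^{O(n)}$.
\end{lemma}

\proof Let $\Sigma$ be the alphabet. By Proposition~\ref{known}(1),
$\size(A)\leq|\Sigma|2^{O(n)}$. We enumerate the expressions in order of
size, until one is equivalent to $A$. Each of them is translated into an
NFA of linear size, and equivalence of NFAs is decided in space polynomial
in their size.~\qed

For a matching lower bound we need a gadget in which $r$ is linear in $N$.
We let four walks run on the same expander, and require each to return to
its origin.

\begin{lemma}
\label{product}
For every $g\geq2$ and $N=g^8$, there is an
$(N,\,2^{O(N^{3/4})},\,N/192)$-gadget whose automaton can be built in time
polynomial in $N$.
\end{lemma}

\proof Let $\Theta=\{0,1,2,3\}\times\Pi$. The automaton has states $V_g^4$
and starts in $(o,o,o,o)$. The letter $(i,\pi)$ applies $\pi$ to the
coordinate of index $i$. The language $C_i$ contains the words after which
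this coordinate is $o$. This proves G1.

A Boolean combination of three of the languages is accepted by an
automaton that only stores three coordinates. It has $g^6=N^{3/4}$ states,
so G2 follows from Proposition~\ref{known}(1).

The intersection of the four languages is accepted by the whole automaton,
with $(o,o,o,o)$ as its only final state. Each letter permutes the states,
and the transition graph is $G_g^4$. Proposition~\ref{known}(3) and
Lemma~\ref{expander} give G3.~\qed

\begin{theorem}
\label{gap}
For every language $K\in\dspace(2^m)$ there is a constant $\delta>0$ with
the following property. From a word $x$ of length $m$ one can compute, in
polynomial time, a number $k$ and a DFA $A$ over $\{0,1\}$ with $n=O(m)$
states, such that $\size(A)\leq k$ if $x\notin K$, and
$\size(A)>2^{\delta n}k$ if $x\in K$.
\end{theorem}

\proof We take a machine for $K$ and $\ell=m+O(1)$. Let $b\geq1$ be a
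constant to be chosen, and let $g\geq2$ be the least integer such that
$N=g^8\geq bm$. Then $N\leq256\,bm$. We apply Corollary~\ref{reduction} to
the gadget of Lemma~\ref{product}. There are positive rational constants
$\alpha$, $\beta$ and $\kappa$, independent of $b$, such that
$n\leq\kappa N$ and
\[
\begin{array}{ll}
\size(A)\leq 2^{\alpha(m+N^{3/4})} & \mbox{if $x\notin K$,}\\[2pt]
\size(A)\geq 2^{\beta N}-1 & \mbox{if $x\in K$.}
\end{array}
\]
Let $k=2^{\lceil\beta N/3\rceil}$. We have $m\leq N/b$ and
$N^{3/4}\leq N/b^{1/4}$, and also $N\geq b$. For a sufficiently large $b$,
the first bound is therefore at most $k$, and the second is greater than
$2^{\beta N/3}k$. The claim holds with $\delta=\beta/(3\kappa)$.~\qed

The complexity of SEE is an immediate consequence.

\begin{theorem}
\label{complete}
SEE is \expspace-complete, even over a two-letter alphabet. For some
$\delta>0$, approximating it within $2^{\delta n}$ over this alphabet is
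\expspace-hard.
\end{theorem}

\proof Membership is Lemma~\ref{member}. By padding, $\dspace(2^m)$
contains an \expspace-complete language $K$, whose complement is
\expspace-complete as well. Theorem~\ref{gap} reduces this complement to
SEE. Moreover, an approximation within $2^{\delta n}$ is at most
$2^{\delta n}k$ if and only if $x\notin K$.~\qed

Since the number of states in Theorem~\ref{gap} is linear in $m$, we also
obtain an explicit bound on the resources needed.

\begin{corollary}
\label{unconditional}
There is a constant $\delta>0$ such that no algorithm working in space
$O(2^{\delta n})$ approximates SEE within $2^{\delta n}$ on DFAs over two
letters. In particular, no polynomial-time algorithm does.
\end{corollary}

\proof By the space hierarchy theorem, some $K\in\dspace(2^m)$ is not
decidable in space $O(2^{m/2})$. We apply Theorem~\ref{gap} to $K$, and
decrease $\delta$ until $\delta n\leq m/2$ holds for all the automata it
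produces. An algorithm as in the statement would then decide $K$ in space
$O(2^{m/2})$.~\qed

Neither exponent can be improved by more than a constant factor. Indeed,
the bound of Proposition~\ref{known}(1) is itself an approximation within
$2^{O(n)}$, and Lemma~\ref{member} finds the exact value in space
$2^{O(n)}$. The alphabet is also the smallest possible. A DFA over one
letter has an expression of polynomial size, which puts that case in
\pspace.

\section{Short Expressions and Automatizability}
\label{sec-auto}

The expressions obtained in the previous section are exponential even in
the favorable case. To make them polynomial, we use a single walk on the
expander, in which every vertex is written out. Verifying three steps out
of every four is then a local matter.

\begin{lemma}
\label{local}
For every even $\lambda\geq2$ there is an
$(N,\,2^{O(\lambda)},\,2^\lambda/192)$-gadget with
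$N=\Theta(\lambda2^\lambda)$, whose automaton can be built in time
polynomial in $N$.
\end{lemma}

\proof Let $g=2^{\lambda/2}$, and identify $V_g$ with the words of
$\lambda$ bits. The alphabet $\Theta$ is composed of $\Pi$ and of a new
copy of the two bits. A {\em list} is a word $\pi_1v_1\cdots\pi_ev_e$,
where $e\geq0$, $\pi_j\in\Pi$ and $v_j\in V_g$, such that $v_e=o$; we set
$v_0=o$. Its step $j$ is {\em correct} if $v_j=\pi_j(v_{j-1})$. The
language $C_i$ contains the lists in which all steps $j\equiv i\pmod4$ are
correct.

For G1, the automaton has a register of $\lambda$ bits, initially $o$. It
also stores the position within the current $v_j$, the value of $j$ modulo
four, and four error flags. On reading $\pi_j$, it applies this
permutation to the register. It then overwrites the register with $v_j$,
one bit at a time, and raises the flag of index $j\bmod4$ if some bit
changes. A letter of the wrong kind leads to a sink. A word is in $C_i$ if
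and only if the automaton avoids the sink and stops at the end of a step,
with $o$ in the register and flag $i$ not raised. The number of states is
$\Theta(\lambda2^\lambda)$.

For G2, let $C_i$ be the language that is left out. We cut an arbitrary
word after each proper prefix whose length is $(j-1)(\lambda+1)$ for some
$j\geq1$ with $j\equiv i\pmod4$. In a list, these cuts fall just before
the letters $\pi_j$ with $j\equiv i$. For every other step $j$, the words
$v_{j-1}$, $\pi_j$ and $v_j$ are in the same piece, except for $v_0$,
which is known. Suppose we are told whether a piece is the first and
whether it is the last. The piece alone then determines whether it is
consistent with the word being a list, and which of the other three
languages its steps violate.

Any Boolean combination of these three languages is therefore accepted by
an automaton that reads a whole piece per transition. Besides an initial
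and a final state, it only has a state for each value of four flags: one
for not being a list, and one for each of the three languages. Transitions
leaving the initial state read first pieces, and those entering the final
state read last pieces. The latter are present only when the resulting
flags satisfy the combination. A piece has at most $4(\lambda+1)$ letters,
so the labels have total size $2^{O(\lambda)}$. As the number of states is
constant, Proposition~\ref{known}(1) gives an expression of size
$2^{O(\lambda)}$.

For G3, the lists whose steps are all correct are accepted by a partial
DFA with states $(v,t)$, where $v\in V_g$ and $0\leq t\leq\lambda$. The
letter $\pi$ leads from $(v,\lambda)$ to $(\pi(v),0)$. For $t<\lambda$,
bit number $t+1$ of $v$ leads from $(v,t)$ to $(v,t+1)$. The state
$(o,\lambda)$ is initial, and is the only final one. This automaton is
strongly connected and satisfies the hypotheses of
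Proposition~\ref{known}(3). Its graph is $G_g$ with each vertex $v$
replaced by a directed path. A cycle that meets this path traverses all of
it, so deleting any state of the path has the same effect on the cycles as
deleting $v$ from $G_g$. By induction, the two graphs have the same cycle
rank, which is at least $2^\lambda/192$ by Lemma~\ref{expander}.~\qed

\begin{theorem}
\label{small}
There are constants $c$ and $\delta>0$ such that the following holds for
$n$-state DFAs $A$ over two letters.
\begin{enumerate}
\item It is \pspace-hard to distinguish $\size(A)\leq n^c$ from
$\size(A)\geq2^{\delta n/\log n}$.
\item For every $\eta>0$, it is \expspace-hard to distinguish
$\size(A)\leq2^{n^\eta}$ from $\size(A)\geq2^{\delta n/\log n}$, where
$\eta<1$.
\end{enumerate}
\end{theorem}

\proof We apply Corollary~\ref{reduction} to the gadget of
Lemma~\ref{local}, and may assume that $m$ is large. In both parts we will
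have $2^\lambda\geq m$ and $\ell=O(m)$. Hence
$n=\Theta(\lambda2^\lambda)$, and the size is $2^{\Omega(n/\log n)}$ when
$(x,\ell)$ is accepted. What is left is to bound the size in the other
case.

For the first part, we take a \pspace-complete language that is decidable
in linear space, so that $\ell=\log m+O(1)$. We choose an even $\lambda$
such that $m\leq2^\lambda\leq4m$. The size is at most
$2^{O(\lambda)}m^22^{O(\ell)}$, which is polynomial in $m$, and therefore
in $n$.

For the second part, we take an \expspace-complete language in
$\dspace(2^m)$, so that $\ell=m+O(1)$. We fix an integer $b>1/\eta$, and
choose an even $\lambda$ such that $m^b\leq2^\lambda\leq4m^b$. The size is
$2^{O(m)}$. This is at most $2^{n^\eta}$, since $n=\Omega(m^b)$.~\qed

The first part of this theorem settles the question of automatizability.

\begin{corollary}
The conversion of DFAs into regular expressions is automatizable if and
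only if $\ptime=\pspace$. The same is true for DFAs over two letters.
\end{corollary}

\proof Assume that an algorithm converts DFAs over two letters within
$(n+\size(A))^b$ steps, for a constant $b$. We run it for $(n+n^c)^b$
steps. If $\size(A)\leq n^c$, it halts. If
$\size(A)\geq2^{\delta n/\log n}$ and $n$ is large, it does not, as it has
no time to write an equivalent expression. By Theorem~\ref{small},
$\ptime=\pspace$.

For the converse, we write expressions in prefix notation. Given $A$, a
string, and $k$ in unary, deciding whether the string can be extended to
an expression of size $k$ equivalent to $A$ is in \pspace. If
$\ptime=\pspace$, we can try $k=1,2,\ldots$ until the empty string can be
extended, and then extend it one symbol at a time. This produces a
shortest expression in time polynomial in the input and in
$\size(A)$.~\qed

\section{Conclusions}
\label{sec-concl}

We have shown that the size of the shortest expression for a DFA is
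\expspace-complete to compute, and that it cannot be approximated
essentially better than by the worst-case bound without using exponential
space. We have also shown that the existence of a short expression does
not help in finding one, unless $\ptime=\pspace$.

The closest earlier results are the following. Minimizing a given
expression is \pspace-complete \cite{meye-stoc-72}, and so is finding the
smallest NFA for a given DFA \cite{jian-ravi-93}. In both problems the
input is itself a candidate solution. The optimum is then polynomial, and
the notation for the bound is irrelevant. Gramlich and Schnitger
\cite{gram-schn-07} exclude approximation factors $o(n)$ for given NFAs
and expressions unless $\ptime=\pspace$; for given DFAs, they exclude
sublinear factors under cryptographic assumptions. Polynomial factors have
also been excluded for the smallest NFA of a DFA assuming
$\ptime\neq{\rm NP}$ \cite{grub-holz-07}, and for expressions of finite
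languages assuming the exponential time hypothesis \cite{grub-etal-20}. In
Corollary~\ref{unconditional} the input is deterministic, the factor is
exponential, and there is no assumption.

Several ingredients of the proofs are known. Exponential lower bounds for
expressions describing walks are due to Ehrenfeucht and Zeiger
\cite{ehre-zeig-76}. Their derivation from star height, expanders and
products of automata is due to Gruber and Holzer \cite{grub-holz-08}.
Describing the words that are not computations is the method of Meyer and
Stockmeyer \cite{meye-stoc-72}. Selecting the tape cell to be checked by a
valuation of polynomially many bits, as in Lemma~\ref{witness}, is done
for parameterized expressions by Barcel\'o, Libkin and Reutter
\cite{barc-etal-13}, and in the recent proof that DFA primality is
\expspace-complete \cite{delb-etal-26}. Liberatore \cite{libe-06} proved
hardness of DPLL proof size by placing a binary threshold between a proof
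that exists only conditionally and one known to be exponential; our
thresholds are placed in the same way. The new ingredient is the
construction of Section~\ref{sec-reduction}, which forces a short
expression to make a sequence of choices, and lets a small deterministic
automaton constrain them.

Some questions remain open. We do not know whether $n/\log n$ can be
replaced by $n$ in Theorem~\ref{small}; the logarithm is the cost of
writing out the vertices of the walk. Our lower bounds rest on star
height, and say nothing about automata for finite languages, whose
expressions have size $n^{O(\log n)}$. Finally, the expression in
Lemma~\ref{short} is ambiguous, because a word may have many witnesses.
The complexity of finding the size of a shortest unambiguous expression is
therefore not determined by our reduction.

\end{document}
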